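\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Surface states for dislocation problems]{A short proof of the existence of surface states for dislocated periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a $\Z^2$-periodic potential on $\R^2$, and let $W_t$ be obtained by shifting $V$ through $t$ in the $x$-direction on the half-plane $x<0$. Hempel and Kohlmann proved that any interval in a spectral gap of $-\Delta+V$ carries a positive surface density of states of $-\Delta+W_t$, for suitable $t$. We give a shorter proof, which needs only the min-max principle and the spectral theorem. An eigenfunction on a torus of length $L$, continued periodically, solves the equation with potential $W_L$ over two full periods, and a single cut-off turns it into an approximate eigenfunction in the plane. The same construction gives eigenvalues for the strip.
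\end{abstract}

\maketitle

\section{Introduction}

When two pieces of the same crystal meet out of register, the interface can support electronic states at energies that are forbidden in either piece. In a simple model for such a defect one takes a continuous, $\Z^2$-periodic potential $V\colon\R^2\to\R$ and sets, for $t\in\R$,
\begin{equation}\label{W}
W_t(x,y):=\begin{cases} V(x,y), & x\ge 0,\\ V(x+t,y), & x<0.\end{cases}
\end{equation}
The \emph{dislocation operators} $D_t:=-\Delta+W_t$ are self-adjoint in $L_2(\R^2)$, with domain the Sobolev space $\HH^2(\R^2)$. They satisfy $D_{t+1}=D_t$, and $D_0$ describes the perfect crystal.

The corresponding problem on the real line was analyzed by Korotyaev \cite{K1,K2}. ODE and index methods for it can be found in \cite{DPR,D,G1}. In two dimensions the basic result is due to Hempel and Kohlmann \cite{HK1}; see also their survey \cite{HK2}. With Stautz and Voigt they later removed the assumption of periodicity in $x$, by means of Dirichlet decoupling and exponential decay estimates \cite{HKSV}. Gontier \cite{G2} treats operators in a channel by a Maslov index.

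To state the result, let $D_t^{(n)}$ be $-\Delta+W_t$ on $Q_n:=(-n,n)^2$ with Dirichlet boundary conditions, and let $N(J,D_t^{(n)})$ count its eigenvalues in an interval $J$, with multiplicities. For $J$ inside a spectral gap of $D_0$, the \emph{surface density of states} is
\begin{equation}\label{rho}
\rho_{\rm surf}(J,D_t):=\liminf_{n\to\infty}\frac1{2n}\,N(J,D_t^{(n)}).
\end{equation}
(It is written as a limit in \cite{HK1}. Since we bound the lower limit, the existence of the limit plays no role.) The main result of \cite{HK1}, Corollary 4.5 there, assumes that $V$ is Lipschitz and reads as follows. \emph{If $(a,b)$ is a spectral gap of $D_0$ above the bottom of the spectrum and $J\subset(a,b)$ is a non-empty open interval, then $\rho_{\rm surf}(J,D_t)>0$ for some $t\in(0,1)$.} We prove this for all continuous $V$, together with the two theorems on the plane and the strip from which it is derived in \cite{HK1}.

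The proof in \cite{HK1}, the simplest one we know of, begins with a torus of variable length containing one dislocation. A Floquet count shows that an eigenvalue passes through a given energy $E$ in the gap. The eigenfunction is cut off to a part of the torus near the dislocation, and one must then show that this part keeps its mass. For that purpose the remainder is transplanted to a torus without dislocation, on which the gap is known to persist. A first limit gives spectrum for a strip, and a second approximation leads to the plane.

Our observation is that the eigenfunction should be continued periodically \emph{before} it is cut off. If the torus has length $L$, the continuation solves the equation with potential $W_L$ on all of $\{-L<x<L\}$, which is \emph{two} periods. There is thus room for a cut-off which equals $1$ on a whole period, and no mass can be lost, wherever the eigenfunction may be concentrated. So there is no remainder to estimate and no comparison operator. The tori need no spectral gap, we use no Floquet theory, and we can work in the plane from the start. The gap of $D_0$ serves only to exclude $t=0$.

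Three ingredients come from earlier work. Tori of variable length, and the counting of translates in Corollary~\ref{density}, are taken from \cite{HK1}, where the approximation scheme is traced to \cite{DH,ADH}. The idea of forcing a crossing by the mere unboundedness of an eigenvalue count occurs, for Dirichlet problems, in \cite[Section 3]{HKSV}.

The paper is organized as follows. Section 2 constructs the periodic solutions and Section 3 deals with the plane; these two sections contain the complete proof of the main result. Section 4 treats the strip. The exact count of eigenvalue branches on the real line, \cite[Theorem 2.2]{HK1}, is a separate statement that is not needed for any of this. For completeness we derive it in the Appendix by a known ODE method. For the min-max principle and other standard facts on self-adjoint operators, see \cite{RS}.

\section{Periodic problems on rectangles}

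Adding a constant, we assume from now on that $V\ge0$. Since $V$ is uniformly continuous,
\[
\omega(\delta):=\sup\{|V(x,y)-V(x',y)| : |x-x'|\le\delta,\ y\in\R\}
\]
tends to $0$ as $\delta\to0$.

\begin{lem}\label{periodic}
Let $m,M\in\N$ and $E\in\R$. Suppose that some $w\in C_c^\infty\big((0,M)\times(\R/m\Z)\big)$ satisfies
\begin{equation}\label{test}
\int\big(|\nabla w|^2+V|w|^2\big)<E\int|w|^2 .
\end{equation}
Then there are a real number $L>M$ and a function $u\in\HH^2_{\rm loc}(\R^2)$, with period $L$ in $x$ and period $m$ in $y$, such that
\begin{equation}\label{solution}
(-\Delta+W_L-E)u=0\qquad\text{for }-L<x<L,
\end{equation}
and $\int_R|u|^2=1$, $\int_R|\nabla u|^2\le E$ for every period rectangle $R$.
\end{lem}

\begin{proof}
(1) For $L>0$, let $\lambda_1(L)\le\lambda_2(L)\le\dots\to\infty$ be the eigenvalues of $-\Delta+V$ on $(0,L)\times(0,m)$ with periodic boundary conditions in both variables. After the substitution $x=Ls$ they are the min-max values of the form
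\[
\int_0^m\!\!\int_0^1\big(L^{-2}|\partial_sf|^2+|\partial_yf|^2+V(Ls,y)|f|^2\big)\,ds\,dy ,
\]
whose domain and underlying Hilbert space do not depend on $L$. Hence
\[
\lambda_j(L')\le\max\{1,(L/L')^2\}\,\lambda_j(L)+\omega(|L-L'|),\qquad L,L'>0,
\]
and each $\lambda_j$ is continuous.

(2) Fix $j$ with $\lambda_j(M)>E$. The $j$ functions $w(x-iM,y)$, $i=0,\dots,j-1$, have disjoint supports in $\{0<x<jM\}$, and they all satisfy \eqref{test} because $M$ is an integer. By min-max, $\lambda_j(jM)<E$. The intermediate value theorem gives $L\in(M,jM)$ with $\lambda_j(L)=E$.

(3) Let $u$ be an associated normalized eigenfunction, continued periodically to $\R^2$. The periodic boundary conditions give $u\in\HH^2_{\rm loc}(\R^2)$, and $V\ge0$ gives $\int_R|\nabla u|^2\le E$. For $0<x<L$ we have $\Delta u=(V(x,y)-E)u$. By periodicity of $u$, we therefore have $\Delta u=(V(x+L,y)-E)u$ for $-L<x<0$. This is \eqref{solution}.
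\end{proof}

\section{Dislocation in the plane}

We fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi=1$ on $[-\frac12,\frac12]$. The first result contains \cite[Theorem 4.3]{HK1}.

\begin{thm}\label{plane}
Let $E>\inf\sigma(D_0)$ and $E\notin\sigma(D_0)$. Then $E\in\sigma(D_t)$ for some $t\in(0,1)$.
\end{thm}

\begin{proof}
Since $E>\inf\sigma(D_0)$, some $w\in C_c^\infty(\R^2)$ satisfies \eqref{test}. After a lattice translation, $\supp w\subset(0,M)^2$ for all large $M\in\N$. For such $M$, take $L>M$ and $u$ from Lemma~\ref{periodic} with $m=M$, and put
\[
v:=\Phi u\in\HH^2(\R^2),\qquad \Phi(x,y):=\varphi(x/L)\,\varphi(y/M).
\]
As $\Phi=1$ on a period rectangle of $u$, we have $\norm v\ge1$. The support of $\Phi$ lies in $(-L,L)\times(-M,M)$, which consists of four period rectangles and on which \eqref{solution} holds. Moreover $|\nabla\Phi|,|\Delta\Phi|\le c/M$, where $c$ depends only on $\varphi$. With $C:=c\,(4\sqrt E+2)$ we obtain
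\begin{equation}\label{quasi}
\norm{(D_L-E)v}=\norm{2\nabla\Phi\cdot\nabla u+(\Delta\Phi)u}\le\frac CM\le\frac CM\norm v .
\end{equation}
Since $M$ is arbitrarily large, the function $d(t):=\dist(E,\sigma(D_t))$ has infimum $0$. It is $1$-periodic, and it is continuous because $\norm{W_t-W_s}_\infty\le\omega(|t-s|)$. So it has a zero in $[0,1)$, and $d(0)>0$ by assumption.
\end{proof}

The main result follows by counting translates along the interface.

\begin{cor}\label{density}
Let $(a,b)$ be a spectral gap of $D_0$ with $a\ge\inf\sigma(D_0)$, and let $E\in(a,b)$. Then there is $t\in(0,1)$ such that $\rho_{\rm surf}(J,D_t)>0$ for every open interval $J$ with $E\in J\subset(a,b)$.
\end{cor}

\begin{proof}
Take $t$ from Theorem~\ref{plane}, and $\eps>0$ with $(E-\eps,E+\eps)\subset J$. Since $C_c^\infty(\R^2)$ is a core for $D_t$, it contains a function $v$ with
\begin{equation}\label{eps}
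\norm{(D_t-E)v}<\eps\norm v .
\end{equation}
Choose $L>0$ and $M\in\N$ with $\supp v\subset(-L,L)\times(-M,M)$. The translates $v(x,y-2kM)$, $k\in\Z$, also satisfy \eqref{eps}. They have disjoint supports, and so do their images under $D_t-E$. Hence \eqref{eps} holds for every non-zero linear combination of them.

For $n>L$, at least $n/M-2$ of the translates are supported in $Q_n$, and these belong to the domain of $D_t^{(n)}$. By \eqref{eps} and the spectral theorem, the spectral projection of $D_t^{(n)}$ for $J$ is injective on their span. Thus $N(J,D_t^{(n)})\ge n/M-2$, and $\rho_{\rm surf}(J,D_t)\ge1/(2M)$.
\end{proof}

\begin{rem}
If $t$ is allowed to depend on $J$, as in \cite{HK1}, one can skip the limit $M\to\infty$. Let $J=(E-\eps,E+\eps)\subset(a,b)$, fix one large $M>C/\eps$, and count the translates of the function $v$ in \eqref{quasi}. The parameter $t$ is then the fractional part of $L$; it is non-zero because $J\cap\sigma(D_0)=\emptyset$. For small $\eps$ we may take $M\le2C/\eps$, which gives the explicit bound $\rho_{\rm surf}(J,D_t)\ge\eps/(4C)$.
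\end{rem}

\section{Dislocation on the strip}

Let $\Sigma:=\R\times(\R/\Z)$ be the strip with periodic boundary conditions in $y$, and let $S_t:=-\Delta+W_t$ in $L_2(\Sigma)$, with domain $\HH^2(\Sigma)$. The same construction yields \cite[Theorem 4.1]{HK1}.

\begin{thm}
Let $E>\inf\sigma(S_0)$ and $E\notin\sigma(S_0)$. Then $E$ is a discrete eigenvalue of $S_t$ for some $t\in(0,1)$.
\end{thm}

\begin{proof}
(1) Some $w\in C_c^\infty(\Sigma)$ satisfies \eqref{test}. After an integer translation it is supported in $\{0<x<M\}$ for all large $M\in\N$. Apply Lemma~\ref{periodic} with $m=1$ and put $v:=\varphi(x/L)u\in\HH^2(\Sigma)$. The cut-off equals $1$ on one period rectangle and is supported in two, so \eqref{quasi} holds with $S_L$ in place of $D_L$. As before, the continuous periodic function $t\mapsto\dist(E,\sigma(S_t))$ has a zero $t\in(0,1)$.

(2) That $E\notin\sigma_{\rm ess}(S_t)$ is a standard consequence of Weyl's criterion. Suppose that $\norm{f_n}=1$, $f_n\to0$ weakly, and $(S_t-E)f_n\to0$. Then $(f_n)$ is bounded in $\HH^2(\Sigma)$, so $f_n\to0$ in $\HH^1(\{|x|<1\})$ by Rellich's theorem. Let $\chi=\chi(x)$ be smooth, with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$. We get
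\[
(S_0-E)(\chi f_n)=\chi\,(S_t-E)f_n-2\chi'\partial_xf_n-\chi''f_n\to0 ,
\]
and hence $\chi f_n\to0$. In the same way $\chi(-x)f_n\to0$, because $-\Delta+V(x+t,y)$ is unitarily equivalent to $S_0$. Altogether $f_n\to0$, a contradiction.
\end{proof}

\section{Appendix: dislocation on the real line}

Here $V\in L_{1,\rm loc}(\R)$ is real and $1$-periodic, $W_t$ is defined as in \eqref{W}, and $H_t$ is the form sum of $-d^2/dx^2$ and $W_t$. Suppose that the $k$-th gap $(a,b)$ of $H_0$ is open. For $0\le t\le1$, consider the maximal continuous branches of eigenvalues of $H_t$ in $(a,b)$. Let $\mathcal N_k$ be the number of branches running from $b$ to $a$, minus the number running from $a$ to $b$. The following result is due to Korotyaev \cite{K1} and is Theorem 2.2 of \cite{HK1}. We claim no novelty for the proof, which is a condensed form of the Pr\"ufer angle method of \cite{DPR,G1}.

\begin{thm}
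$\mathcal N_k=k$.
\end{thm}

We use these classical facts on Hill's equation $-u''+Vu=Eu$; cf.\ \cite{E,W}. For $E\in(a,b)$ there are non-trivial real solutions $u_\pm(\cdot,E)$, depending smoothly on $E$, with $u_\pm(x+1)=\mu^{\pm1}u_\pm(x)$ and $0<|\mu|<1$. Each has exactly $k$ zeros in $[0,1)$.

\begin{proof}
(1) Write $(u_\pm,u_\pm')=r_\pm(\sin\vartheta_\pm,\cos\vartheta_\pm)$ with $r_\pm>0$ and $\vartheta_\pm$ continuous in $(x,E)$, and set
\[
F(t,E):=\vartheta_-(t,E)-\vartheta_+(0,E).
\]
Matching $u_-(\cdot+t)$ with $u_+$ at $x=0$ shows that $E$ is an eigenvalue of $H_t$ if and only if $F(t,E)\in\pi\Z$. The differential equation gives $\partial_x(r_\pm^2\,\partial_E\vartheta_\pm)=u_\pm^2$, and $r_\pm^2\,\partial_E\vartheta_\pm$ vanishes at $\pm\infty$. So $F$ is strictly increasing in $E$. The count of zeros gives $F(1,E)=F(0,E)+k\pi$. As $H_0$ has no eigenvalue in $(a,b)$, we may subtract a multiple of $\pi$ from $F$ to arrange $0<F(0,E)<\pi$ for all $E$.

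(2) For $\ell\in\Z$, let $G_\ell$ be the set of $t\in[0,1]$ for which $F(t,E)=\ell\pi$ has a solution $E=f_\ell(t)$. By monotonicity and continuity of $F$, the set $G_\ell$ is an open subset of $(0,1)$ and $f_\ell$ is continuous. The branches are the restrictions of the $f_\ell$ to the components of the $G_\ell$.

On the compact set $[0,1]\setminus G_\ell$, the sign $s_\ell(t)=\pm1$ of $F(t,E)-\ell\pi$ is independent of $E$ and continuous in $t$, so it changes only finitely often. Let $\tau$ be an endpoint of a component $(\alpha,\beta)$ of $G_\ell$. If $s_\ell(\tau)=-1$, then for each fixed $E$ we have $F(t,E)<\ell\pi$ near $\tau$, so $f_\ell(t)\to b$ as $t\to\tau$. Likewise $f_\ell(t)\to a$ if $s_\ell(\tau)=1$. The branch over $(\alpha,\beta)$ therefore contributes $\frac12(s_\ell(\beta)-s_\ell(\alpha))$ to $\mathcal N_k$.

For large $|\ell|$ the sign $s_\ell$ is constant, and there is no contribution. For each $\ell$ the contributions add up to $\frac12(s_\ell(1)-s_\ell(0))$. By (1), this equals $1$ for $1\le\ell\le k$ and $0$ otherwise.
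\end{proof}

\end{document}
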